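\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{cnstr}{Construction}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\msg}[1]{\mathsf{#1}}

\begin{document}

\title{Reliable Broadcast from a Flexible Number of Nodes:\\
Overhead $1+\Theta(1/R)$ in $R$ Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how the communication cost of asynchronous Byzantine reliable broadcast decreases with the number of rounds. Suppose that an $L$-bit message is broadcast to $n=3t+1$ nodes, of which $t$ may be faulty. For long messages, the best known protocols send about $\frac32 nL$ bits, and this is optimal for three-round protocols with a lightly loaded sender. We replace their fixed erasure code by a flexible one that is downloaded layer by layer, and we prevent faulty receivers from downloading too much. For every odd $R\ge3$ and every $\epsilon>0$, the resulting protocol takes $R$ rounds and sends $(\frac{R}{R-1}+\epsilon)nL+O(L)+O_{R,\epsilon}(\kappa n^2\log n)$ bits. Its only cryptographic tool is a hash function with $\kappa$-bit output. Conversely, every $R$-round protocol sends at least $(1+\frac1{3R}-o(1))nL$ bits, whatever cryptography it uses. The optimal overhead is therefore $1+\Theta(1/R)$. Among protocols whose sender transmits $o(nL)$ bits, we also find the exact leading constants of the download and the upload per node for every $R\ge3$.
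\end{abstract}

\section{Introduction}
Reliable broadcast \cite{bracha} lets a sender distribute a message over an asynchronous network so that either all honest nodes obtain the same message or none obtains any. When the message is long, its dissemination dominates the traffic. An $L$-bit message needs about $nL$ bits to reach $n$ nodes, and the ratio of the actual cost to $nL$ is called the \emph{overhead}. With $t<n/3$ Byzantine nodes, the overhead was lowered from $3$ \cite{ct} to $2$ \cite{locher} and then to $3/2$ \cite{minicast,ls}. A matching lower bound is known for three-round protocols whose sender transmits $o(nL)$ bits in the first round \cite{locher}. These results leave open how small the overhead can be, and how many rounds an improvement costs.

The factor $3/2$ comes from a code with a fixed recovery threshold. A receiver can count on only $n-t$ nodes, so every node sends it $L/(n-t)$ bits. If all $n$ nodes are in fact working, a third of this traffic is useless. The flexible storage codes of Li, Wang, Lu, and Jafarkhani \cite{flex} address the same mismatch in storage systems. Every node keeps its symbols in layers and sends them in order. The decoder needs a short prefix from each node when many nodes answer, and a longer prefix when few do. In either case, the symbols it needs add up to the size of the message.

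We apply this principle to broadcast. Fig.~\ref{fig:ex} gives a small case. Each node sends its first layer unasked, and sends another layer only when the receiver has obtained the previous one and asks for more. A slow node then wastes one layer at most.

\begin{figure}[!h]
\centering
\begin{tabular}{|c|cccc|cccc|}
\hline
&\multicolumn{4}{c|}{All nodes answer}&\multicolumn{4}{c|}{Node 4 is slow}\\
\hline
Layer 1&$\bullet$&$\bullet$&$\bullet$&$\bullet$&$\bullet$&$\bullet$&$\bullet$&$\circ$\\
Layer 2&$\bullet$&$\bullet$&$\bullet$&$\bullet$&$\bullet$&$\bullet$&$\bullet$&\\
Layer 3&$\bullet$&$\bullet$&$\bullet$&$\bullet$&$\bullet$&$\bullet$&$\bullet$&\\
Layer 4&$\circ$&&&&$\bullet$&$\bullet$&$\bullet$&\\
\hline
\end{tabular}
\caption{Download of a $12$-symbol message for $n=4$, $t=1$. Columns are nodes. Symbols marked $\bullet$ are used for decoding, and those marked $\circ$ are sent but not used. In both cases $13$ symbols are sent, compared with $16$ for a fixed code.}
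\label{fig:ex}
\end{figure}

The difficulty is that receivers can be faulty too. A faulty receiver can ask every node for every layer, and this alone keeps the overhead bounded away from $1$. We give each receiver a fixed number of \emph{tickets}, one for each request, and let small committees check that tickets are not reused. The check runs one layer behind the data, so it adds no rounds.

Write $\rho=t/(n-t)$ and $a=\lfloor (R-1)/2\rfloor$, where $R\ge3$ is the number of rounds allowed. Our results are as follows.

{\bf $\bullet$ A framework for flexible broadcast} turns any ticket system into a reliable broadcast protocol with $2a+1$ rounds (Theorem~\ref{thm:frame}). It uses no signatures and no randomness.

{\bf $\bullet$ Overhead $1+\rho/a$} is obtained with committees of size $n$ (Corollary~\ref{cor:full}). For $n=3t+1$, this is at most $5/4$ in five rounds and $7/6$ in seven, and it tends to $1$. Committees of constant size add an arbitrarily small $\epsilon$ to the overhead and give the additive term $O(\kappa n^2\log n)$ of \cite{minicast} (Corollary~\ref{cor:sparse}).

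{\bf $\bullet$ A lower bound for all protocols} shows that $R$ rounds require about $(n-1+t/R)L$ bits (Theorem~\ref{thm:total}). Hence the optimal overhead for $n=3t+1$ is $1+\Theta(1/R)$. We do not determine the constant in $\Theta(1/R)$.

{\bf $\bullet$ The optimal load per node} is found exactly when the sender transmits $o(nL)$ bits. Some node must download about $(1+\rho/a)L$ bits, and some node must upload about $(1+\rho)L$ bits (Theorems~\ref{thm:down} and~\ref{thm:up}). Our protocol meets both bounds at once.

{\bf Related work.} Cachin and Tessaro \cite{ct} combined Bracha's protocol \cite{bracha} with erasure codes, Merkle trees, and a re-encoding test. Locher \cite{locher} posed the minimization of the overhead as the goal. Locher and Shoup reached $3/2$ in four rounds \cite{minicast} and later in three \cite{ls}. Our dispersal steps are assembled from these works, including the second level of encoding from \cite{minicast}. With one layer, our protocol gives the bound of \cite{ls}. The lower bound of \cite{locher} is the predecessor of those in Section~\ref{sec:latency}, and it is stronger than Theorem~\ref{thm:total} for the protocols it covers.

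Retrieving coded data on request is a familiar technique, used for example in \cite{dl}. Mizrahi and Wattenhofer \cite{mw} trace asynchronous lower bounds for general adversaries to the requirement that nodes halt after their output. To our knowledge, they also give a non-halting protocol with overhead near $1$ for omission faults, where nobody makes false requests. We claim no novelty for that case. Our contributions are the treatment of Byzantine receivers at no cost in rounds, and the lower bounds in terms of $R$.

From \cite{flex} we take layered access to a variable number of nodes. We need prefixes of unequal lengths, as in universally decodable matrices \cite{udm}. Our symbols are long, so one Reed--Solomon code provides this, and the extra parities of \cite{flex} are not needed. Checking a ticket is the quorum echo of consistent broadcast \cite{reiter}. The use of many small committees, most of which are representative, goes back to Bracha \cite{committees}.

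Section~\ref{sec:frame} gives the model and the general protocol. Section~\ref{sec:cons} builds two ticket systems. Section~\ref{sec:latency} proves the lower bounds, and Section~\ref{sec:conc} lists the remaining questions.

\emph{Notation.} We write $[n]=\{1,\dots,n\}$, and $|Y|$ for the length of a bit string $Y$. Node $1$ is the sender, and the other nodes are called \emph{peers}. Throughout, $t\ge1$ and $n\ge3t+1$, and $f\le t$ is the actual number of faulty nodes.

\section{The framework for flexible broadcast}\label{sec:frame}
This section fixes the model, defines ticket systems, and shows how a ticket system yields a broadcast protocol.

Every two nodes share an authenticated channel. A \emph{packet} is a self-delimiting bit string that names its source and its destination, and all of its bits are counted. What a node sends to itself is handled locally. The adversary controls the faulty nodes and the order of arrivals, but every packet between honest nodes eventually arrives. The sender starts at time $0$, and all later actions are triggered by arrivals. Time is scaled so that a packet between honest nodes takes at most one unit, called a \emph{round}. The length $L$ is known to all nodes.

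\begin{defn}\label{def:rb}
In a \emph{reliable broadcast protocol}, the sender has an input in $\{0,1\}^L$, and each honest node \emph{delivers} at most one value. The following are required.
\begin{itemize}
\item Validity: if the sender is honest, every honest node delivers its input.
\item Agreement: no two honest nodes deliver different values.
\item Totality: if some honest node delivers, every honest node does.
\end{itemize}
The protocol has \emph{latency} $R$ if all honest nodes deliver by time $R$ whenever the sender is honest. Its \emph{total cost} is the number of bits sent by honest nodes. Its \emph{download} is the number of bits sent by honest nodes to one honest peer, and its \emph{upload} is the number of bits sent by one honest peer. All three are taken in the worst case.
\end{defn}

As in the definition of \cite{locher}, delivering does not mean halting. In our protocol, a node still answers requests after it delivers, but it sends only finitely many packets. We use a collision-resistant hash function with $\kappa$-bit output, and we prove correctness for every execution in which no collision is found. The cost bounds hold in all executions.

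\begin{defn}\label{def:ticket}
Let $a\ge1$ be an integer and $0\le\sigma\le n/18$ a real number. Put
\begin{align}
k=n-t-\lfloor3\sigma\rfloor,\qquad K=ak,\qquad M=(a-1)k.
\end{align}
A \emph{ticket system with slack $\sigma$} consists of $M$ tickets, a committee size $D$, and a threshold $\theta$. Ticket $m$ has a set $S_m\subseteq[n]$ of \emph{eligible} nodes and a committee $\Gamma_m$ of $D$ \emph{seats}. Each seat is held by a node, and a node may hold several seats. For every set of $f\le t$ faulty nodes, the following must hold.

1) [Coverage condition.] For any set of more than $2\sigma$ tickets, at most $\sigma$ nodes are eligible for none of them.

2) [Progress condition.] Call a ticket \emph{weak} if it has fewer than $\theta$ honest seats. At most $\sigma$ tickets are weak.

3) [Uniqueness condition.] Call a ticket \emph{unsafe} if it has at least $2\theta-D$ faulty seats. If $t-f>4\sigma/a$, then the sum of $|S_m|$ over the unsafe tickets is at most $\sigma$.
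\end{defn}

On a first reading, one may take $\sigma=0$, $S_m=\Gamma_m=[n]$, and $\theta=n-t$.

{\bf Protocol overview.} The message is encoded into an array with $a$ layers and $n$ columns. In the first two rounds, the nodes settle on a hash of the array and node $i$ learns column $i$. Each node then downloads symbols from all nodes, at the pace of one layer per round trip. It spends a ticket on every request. A node answers a request without waiting for the ticket to be checked, provided that it has a checked ticket for each earlier request of that receiver.

\begin{cnstr}\label{con:main}
Fix a ticket system.

\emph{Encoding.} Let $w=\lceil L/K\rceil+\lceil\log_2(an)\rceil$. Pad the input $x$ with zeros to $K$ elements of $GF(2^w)$, and encode them with an $(an,K)$ Reed--Solomon code. Arrange the codeword as \emph{symbols} $C_{j,i}$, where $j\in[a]$ is the layer and $i\in[n]$ is the column. Any $K$ symbols determine $x$. In particular, $x$ is determined by prefixes of the columns whose lengths add up to $K$.

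Encode column $i$ in the same manner with an $(n,n-2t)$ Reed--Solomon code, obtaining \emph{pieces} $P_{i,1},\dots,P_{i,n}$. Let $h_i$ be the root of a Merkle tree on the $a$ symbols and the $n$ pieces of column $i$. Let $h(x)$ be the root of a Merkle tree on $h_1,\dots,h_n$. A symbol or piece always travels with its authentication path, of $O(\kappa\log(an))$ bits. It is \emph{valid under $h$} if this path leads from its position to $h$. Barring a collision, anything valid under $h(x)$ equals the corresponding entry of the encoding of $x$.

Every node obeys the rules below. Packets that arrive early are buffered, and at most one $\msg{ECHO}$ and one $\msg{READY}$ are counted from each node.

\emph{Dispersal.}
\begin{enumerate}
\item The sender sends $h(x)$ and $P_{1,u},\dots,P_{n,u}$ to each node $u$.
\item When node $u$ first receives from the sender a root $h$ with $n$ such pieces, all valid under $h$, it sends $\msg{ECHO}(h,P_{i,u})$ to each node $i$.
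\item A node that has not yet adopted a root \emph{adopts} $h$ when it has $n-t$ packets $\msg{ECHO}(h,\cdot)$ with valid pieces, or $t+1$ packets $\msg{READY}(h)$. It then sends $\msg{READY}(h)$ to all nodes.
\item When node $i$ has adopted $h$ and has $n-2t$ pieces of column $i$ valid under $h$, it decodes the column and recomputes its Merkle tree. It takes the path from $h_i$ to $h$ from one of the pieces, and it becomes \emph{active}.
\end{enumerate}

\emph{Download.} Each node $v$ has its own copy of the $M$ tickets, all initially free.
\begin{enumerate}
\setcounter{enumi}{4}
\item For each $v\in[n]$ and $j\in[a]$, an active node $i$ sends $C_{j,i}$ to $v$, once, as soon as it has at least $j-1$ packets $\msg{MORE}$ from $v$ and at least $j-2$ certified tickets of $v$.
\item After adopting $h$, node $v$ \emph{accepts} the first symbol for position $(j,i)$ that comes from $i$ and is valid under $h$. If $j<a$ and $i$ is eligible for a free ticket, then $v$ spends the first such ticket $m$ on $i$. That is, it sends $\msg{MORE}$ to $i$ and $\msg{ASSIGN}(m,i)$ to the nodes of $\Gamma_m$.
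\item When a node of $\Gamma_m$ receives its first packet $\msg{ASSIGN}(m,\cdot)$ from $v$, say $\msg{ASSIGN}(m,i)$, it sends $\msg{CONFIRM}(v,m)$ to $i$. Ticket $m$ of $v$ is \emph{certified} at $i$ if $i\in S_m$ and $i$ has this confirmation from the holders of at least $\theta$ seats of $\Gamma_m$.
\end{enumerate}

\emph{Decoding.}
\begin{enumerate}
\setcounter{enumi}{7}
\item When a node has adopted $h$, has $n-t$ packets $\msg{READY}(h)$, and has accepted $K$ symbols, it decodes them and takes the first $L$ bits as $x'$. It delivers $x'$ if $h(x')=h$.
\end{enumerate}
\end{cnstr}

We first show that the tickets suffice for an honest receiver, and then that they restrain a faulty one.

\begin{lem}\label{lem:time}
Suppose that by time $\tau$ all honest nodes have adopted $h(x)$ and are active. Then every honest node $v$ has accepted at least $K$ symbols by time $\tau^*=\tau+2a-1$.
\end{lem}

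\begin{IEEEproof}
The honest nodes hold the true columns of $x$, so their symbols are valid. Let $g_i\le a-1$ be the number of tickets that $v$ has spent on $i$ by time $\tau^*$. Each was triggered by a different symbol, so $v$ has accepted at least $g_i$ symbols from $i$. Call $i$ \emph{prompt} if it is honest and none of these tickets is weak. By the progress condition, at least $n-t-\sigma$ nodes are prompt.

We claim that if $i$ is prompt and $j\le g_i+1$, then $v$ accepts $C_{j,i}$ by time $\tau+2j-1$.

{\bf Base case}: Node $i$ sends $C_{1,i}$ on becoming active, so it arrives by time $\tau+1$.

{\bf Induction step}: Let $2\le j\le g_i+1$. An honest node sends each new layer only after a new request. So for each $j'<j$, the $j'$-th ticket was spent on $i$ when $C_{j',i}$ was accepted, which was by time $\tau+2j'-1$. Hence $i$ has $j-1$ packets $\msg{MORE}$ by time $\tau+2j-2$. A ticket that is not weak is certified within two rounds of being spent, so the first $j-2$ tickets are certified by time $\tau+2j-3$. Thus $C_{j,i}$ is sent by time $\tau+2j-2$, and the claim follows.

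Suppose that at most $2\sigma$ tickets of $v$ are free at time $\tau^*$. Every prompt node has supplied $g_i+1$ symbols, so the number of accepted symbols is at least
\[
(M-2\sigma)+(n-t-\sigma).
\]
Being an integer, it is at least $M+n-t-\lfloor3\sigma\rfloor=K$.

Suppose instead that more than $2\sigma$ tickets are free at time $\tau^*$. By the coverage condition, at least $n-t-\lfloor2\sigma\rfloor\ge k$ prompt nodes are eligible for one of them. Let $i$ be such a node. If $g_i<a-1$, then $v$ accepted $C_{g_i+1,i}$ by time $\tau^*$ and would have spent another ticket on $i$. Hence $g_i=a-1$, and $i$ has supplied $a$ symbols. This gives at least $ak=K$ symbols.
\end{IEEEproof}

\begin{lem}\label{lem:count}
The honest nodes send at most $M+n-f$ symbols to each honest node, and at most $n(M+n+7a\sigma)$ symbols in total.
\end{lem}

\begin{IEEEproof}
An honest receiver gets one symbol unasked from each of the $n-f$ honest nodes, and it sends at most $M$ packets $\msg{MORE}$. This proves the first bound.

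If $t-f\le4\sigma/a$, then no receiver gets more than
\[
a(n-f)\le a(k+3\sigma)+4\sigma\le M+n+7a\sigma
\]
symbols from honest nodes, and the second bound follows.

Now let $t-f>4\sigma/a$, and let $v$ be faulty. Two sets of at least $\theta$ seats in one committee share at least $2\theta-D$ seats. Unless the ticket is unsafe, one of the shared seats is honest, and its holder confirms that ticket of $v$ to one node only. So a ticket of $v$ that is not unsafe is certified at no more than one honest node. An unsafe ticket $m$ is certified at no more than $|S_m|$ honest nodes. By the uniqueness condition, the honest nodes together hold at most $M+\sigma$ certified tickets of $v$, counted with multiplicity.

A node with $c$ certified tickets of $v$ sends it at most $c+2$ symbols. Thus $v$ gets at most $M+\sigma+2(n-f)$ symbols from honest nodes. The sum over all receivers is at most
\begin{align}
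(n-f)(M+n-f)+f\big(M+\sigma+2(n-f)\big)=nM+n^2-f^2+f\sigma,
\end{align}
which is at most $n(M+n+\sigma)$.
\end{IEEEproof}

The last identity explains why the check may lag. The unchecked layer obtained by the $f$ faulty receivers is offset by the first layers of the $f$ faulty columns, which no honest node has to send.

\begin{thm}\label{thm:frame}
For any ticket system with slack $\sigma$, Construction~\ref{con:main} is a reliable broadcast protocol with latency $2a+1$. Even with a faulty sender, all honest nodes deliver within $2a$ rounds of the first honest delivery. With $\epsilon=23\sigma/n$ and $\Delta=O(an^2(\kappa+D)\log(an))$,
\begin{align}
\text{total cost}&\le(1+\rho/a+\epsilon)\,nL+O(L)+\Delta,\label{eq:tot}\\
\text{download}&\le(1+\rho/a+\epsilon)\,L+O(L/n)+\Delta,\\
\text{upload}&\le(1+\rho+\epsilon)\,L+O(L/n)+\Delta,\label{eq:up}
\end{align}
and an honest sender sends $O(L)+\Delta$ bits. The implied constants are absolute.
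\end{thm}

\begin{IEEEproof}
Honest nodes send finitely many packets, so time can be scaled as described in every execution.

Agreement: The first honest node to adopt a given root does so on $n-t$ echoes. Two sets of $n-t$ nodes share an honest node, and an honest node echoes only one root. Hence no two honest nodes adopt different roots. If honest nodes deliver $x$ and $x'$, then $h(x)=h(x')$, and so $x=x'$.

Validity and latency: Let the sender be honest, with input $x$. Every honest node echoes $h(x)$ by time $1$. By time $2$, every honest node has adopted $h(x)$ and is active. It has $n-t$ packets $\msg{READY}$ by time $3$, and by Lemma~\ref{lem:time} it has $K$ symbols by time $2a+1$. These are true symbols of $x$, so it delivers $x$.

Totality: Let an honest node deliver $x$ at time $\tau$, so that the adopted root is $h(x)$. By then some honest node has seen $n-t$ echoes of $h(x)$. So at least $n-2t$ honest nodes have sent valid pieces to all nodes. Likewise, at least $n-2t\ge t+1$ honest nodes have sent $\msg{READY}(h(x))$. By time $\tau+1$, every honest node has therefore adopted $h(x)$ and is active. It has $n-t$ packets $\msg{READY}$ by time $\tau+2$, and $K$ true symbols by time $\tau+2a$, by Lemma~\ref{lem:time}. It then delivers $x$.

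Cost: We have $k>n/2$, so a piece has $O(L/n^2+a\log(an))$ bits. At most $2n^2$ pieces are sent, and each peer sends and receives $O(n)$ of them. This gives the terms $O(L)$ and $O(L/n)$. There are $O(an^2)$ authentication paths, roots, and packets $\msg{MORE}$, and at most $2nMD$ packets $\msg{ASSIGN}$ and $\msg{CONFIRM}$. These, the headers, and all rounding are covered by $\Delta$.

It remains to charge $L/K$ bits per symbol. Note that
\[
\frac nk=1+\rho+\frac{n\lfloor3\sigma\rfloor}{k(n-t)}\le1+\rho+\frac{9\sigma}{n}.
\]
A node sends at most $an$ symbols, which gives the upload and the bound for the sender. The other two bounds follow from Lemma~\ref{lem:count}, because
\[
\frac{M+n+7a\sigma}{K}=1+\frac1a\Big(\frac nk-1\Big)+\frac{7\sigma}{k}\le1+\frac\rho a+\frac{23\sigma}{n}.
\]
\end{IEEEproof}

\section{Constructions}\label{sec:cons}
We now give two ticket systems. The first has no slack. The second has a small slack and committees whose size does not depend on $n$.

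\subsection{Complete committees}

\begin{cor}\label{cor:full}
For every $a\ge1$, there is a reliable broadcast protocol with latency $2a+1$ that satisfies \eqref{eq:tot}--\eqref{eq:up} with $\epsilon=0$ and $\Delta=O(an^2(\kappa+n)\log(an))$.
\end{cor}

\begin{IEEEproof}
Take $\sigma=0$, $S_m=\Gamma_m=[n]$, $D=n$, and $\theta=n-t$. Every node is eligible for every ticket, and no ticket is weak. No ticket is unsafe, since $2\theta-D=n-2t>t$. Apply Theorem~\ref{thm:frame}.
\end{IEEEproof}

\begin{rem}
Suppose that the committees are dropped from this protocol, so that Rule 5 asks only for the packets $\msg{MORE}$. A faulty receiver can then get $a(n-f)$ symbols. If the faulty nodes do this and supply no symbols, the symbols cost at least $\big(n+\frac{f(t-f)}{n-t}\big)L$ bits. For $t\approx n/3$ and $f\approx t/2$, this is about $\frac{25}{24}nL$, however large $a$ is.

For $a\le4$, however, the committees can be dropped without loss. Then $(a-1)(t-f)\le n$, so $a(n-f)\le M+2n-f$. The number of symbols is at most
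\[
(n-f)(M+n-f)+f(M+2n-f)=n(M+n).
\]
This gives overheads $5/4$, $7/6$, and $9/8$ in five, seven, and nine rounds, with $\Delta=O(\kappa n^2\log n)$.
\end{rem}

\subsection{Committees of constant size}
{\bf Overview.} If committees are small, the adversary can capture a few of them entirely and reuse their tickets. We therefore use two graphs. The first makes each ticket usable at only a constant number of nodes, while leaving an honest receiver enough choice. The second, of larger degree, defines the committees. It makes captured committees so rare that their tickets do little harm.

We use the following standard fact (see \cite{hlw}). For every $\lambda\in(0,1)$ there is a degree $D=(2/\lambda)^{O(1)}$ such that, for every $n$, some undirected $D$-regular multigraph on $[n]$ has a normalized adjacency matrix $A$ with $\|Az\|\le\lambda\|z\|$ for all $z$ orthogonal to the all-ones vector. Such graphs are powers of constant-degree expanders with loops.

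\begin{lem}\label{lem:samp}
For every $\eta\in(0,1)$ and every $n$, there is a regular multigraph $G_\eta$ on $[n]$, of degree $(2/\eta)^{O(1)}$, with the following property. For every $B\subseteq[n]$, at all but at most $\eta n$ vertices, the fraction of edges leading into $B$ is within $\eta$ of $|B|/n$.
\end{lem}

\begin{IEEEproof}
Take $\lambda=\eta^{3/2}$ and $z=\mathbf 1_B-\frac{|B|}{n}\mathbf 1$. The entries of $Az$ are the deviations in question, and $\|Az\|^2\le\eta^3n$. So at most $\eta n$ entries exceed $\eta$ in absolute value.
\end{IEEEproof}

\begin{cnstr}\label{con:sparse}
Given $a\ge1$ and $0<\epsilon\le1$, put $\eta=\epsilon/(23a)$ and $\sigma=a\eta n$. Let $D_1$ be the degree of $G_\eta$, and let $D$ be the degree of $G_{\eta/D_1}$. Place the $M\le an$ tickets on the vertices $[n]$, at most $a$ on each. For a ticket $m$ on vertex $u$, let $S_m$ be the set of neighbors of $u$ in $G_\eta$. Let the seats of $\Gamma_m$ be held by the $D$ neighbors of $u$ in $G_{\eta/D_1}$, counted with multiplicity. Put $\theta=(2/3-\eta)D$.
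\end{cnstr}

\begin{cor}\label{cor:sparse}
For every $a\ge1$ and $0<\epsilon\le1$, there is a reliable broadcast protocol with latency $2a+1$ that satisfies \eqref{eq:tot}--\eqref{eq:up} with $\Delta=(2a/\epsilon)^{O(1)}\kappa n^2\log n$.
\end{cor}

\begin{IEEEproof}
In Construction~\ref{con:sparse}, $\sigma=\epsilon n/23\le n/18$ and $D=(2a/\epsilon)^{O(1)}$. By Theorem~\ref{thm:frame}, it suffices to check Definition~\ref{def:ticket}.

1) [Coverage condition.] More than $2\sigma$ tickets occupy a set $B$ of more than $2\eta n$ vertices. By Lemma~\ref{lem:samp}, all but at most $\eta n\le\sigma$ nodes have a neighbor in $B$ in the graph $G_\eta$. Each such node is eligible for one of the tickets.

2) [Progress condition.] Apply Lemma~\ref{lem:samp} to $G_{\eta/D_1}$ and the set of faulty nodes. The exceptional vertices carry at most $a\eta n/D_1=\sigma/D_1$ tickets. Every other ticket has at most $(f/n+\eta)D<(1/3+\eta)D$ faulty seats, so it is not weak.

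3) [Uniqueness condition.] If $t-f>4\sigma/a=4\eta n$, then $f/n<1/3-4\eta$. A ticket on a nonexceptional vertex then has fewer than $(1/3-3\eta)D<2\theta-D$ faulty seats. So at most $\sigma/D_1$ tickets are unsafe, and each has $|S_m|\le D_1$.
\end{IEEEproof}

\section{Latency}\label{sec:latency}
This section bounds from below the communication that a given latency requires. A fast protocol must have many bits in transit at some moment. The adversary holds some of them back until their destinations have obtained the message by other means.

The bounds apply to any protocol with finite total cost. It may use randomness, signatures, or any setup that is independent of the input. Let $\omega$ denote the setup together with all random tapes. The adversaries below only delay packets, drop packets, and run the honest code. Let $\delta$ bound the probability that any one of them violates Definition~\ref{def:rb} or the latency. For a cryptographically secure protocol, $\delta$ is negligible. The input $X$ is uniform on $\{0,1\}^L$, and we put
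\[
L'=(1-2\delta)L-2.
\]

\begin{lem}\label{lem:info}
Let $Z$ be independent of $X$, and let $Y$ be a random bit string. If a fixed function of $(Y,Z)$ equals $X$ with probability at least $1-2\delta$, then $E|Y|\ge L'$.
\end{lem}

\begin{IEEEproof}
For each value of $Z$, the strings of length less than $j$ give fewer than $2^j$ outputs. Hence $P(|Y|\ge j)\ge1-2\delta-2^{j-L}$. Sum over $j\in[L]$.
\end{IEEEproof}

The output of a peer is determined by $\omega$ and the concatenation of the packets it has received. Lemma~\ref{lem:info} therefore applies to this concatenation.

We use two kinds of schedule. In a \emph{lockstep} execution, the packets of Round $1$ are those that the sender sends at time $0$. The packets of Round $j$ arrive at time $j$ in a fixed order, and the packets sent in response form Round $j+1$. To \emph{run a set $U$} of nodes means to let the pending packets between members of $U$ arrive, oldest first, until none is left. This process ends because the cost is finite.

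Suppose that $|U|\ge n-t$ and that the members of $U$ follow the protocol. After $U$ is run, they have the same views as in a completed execution in which the other nodes are faulty and have dropped their pending packets. The requirements of Definition~\ref{def:rb} must therefore already hold within $U$, except with probability $\delta$.

\begin{thm}\label{thm:total}
Every reliable broadcast protocol with latency $R$ has total cost at least
\begin{align}
\Big(n-1+\frac tR\Big)L'.
\end{align}
\end{thm}

\begin{IEEEproof}
Consider the lockstep execution without faults. Every peer delivers $X$ by time $R$, except with probability $\delta$. By Lemma~\ref{lem:info}, the packets addressed to peers in Rounds $1,\dots,R$ have expected total length at least $(n-1)L'$.

Define the \emph{owner} of such a packet to be its source if the source is a peer, and its destination otherwise. By averaging, there are a round $j\le R$ and a set $T$ of $t$ peers such that the packets of Round $j$ owned by members of $T$ have expected total length at least $tL'/R$. Call these packets \emph{frozen}.

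We build another execution without faults. Follow the lockstep execution until the packets of Round $j$ have been sent. Then proceed as follows.

{\bf Stage 1}: Run $[n]\setminus T$. This set has $n-t$ nodes and contains the sender. By validity, its members deliver $X$, except with probability $\delta$. No frozen packet has arrived, since each has an endpoint in $T$.

{\bf Stage 2}: For each $v\in T$ in turn, run the set consisting of $v$ and the peers outside $T$. This set has $n-t$ nodes, and its members other than $v$ delivered $X$ in Stage 1. By totality and agreement, $v$ delivers $X$, except with overall probability $2\delta$. No frozen packet reaches $v$, since the source of each is the sender or a member of $T$.

Finally, let all remaining packets arrive. For a peer $u\notin T$, let $Y_u$ consist of the packets it has received by the end of Stage 1. For $u\in T$, let $Y_u$ consist of those it has received by the end of its turn in Stage 2. By Lemma~\ref{lem:info}, $E|Y_u|\ge L'$ for every peer $u$. These $n-1$ collections and the frozen packets are pairwise disjoint, and all were sent by honest nodes. Adding their expected lengths proves the bound.
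\end{IEEEproof}

For a single receiver we can do better. The packets of two consecutive rounds can be frozen together, and a faulty sender can make packets of Round $2$ useless.

\begin{thm}\label{thm:down}
Consider a reliable broadcast protocol with latency $R\ge3$ in which an honest sender sends at most $B$ bits. Put $a=\lfloor(R-1)/2\rfloor$ and $\rho'=(t-1)/(n-t-1)$. Then the download is at least
\begin{align}
\Big(1+\frac{\rho'}a\Big)\Big(L'-\frac B{n-t}\Big)-O(\log n).
\end{align}
\end{thm}

\begin{IEEEproof}
Partition the peers uniformly at random into a single node $v$, a set $W$ of size $t-1$, and a set $V$ of size $n-t-1$. Let $T$ be a uniform subset of $V$ of size $t-1$. Expectations below include these choices.

The \emph{reference execution} is the lockstep execution on input $X$ in which the nodes of $W$ are faulty and silent. Let $s$ be the expected total length of the packets from the sender to $v$ in it. Given $W$, the node $v$ is uniform among $n-t$ peers, so $s\le B/(n-t)$. Let $y_j$ be the expected total length of the packets of Round $j$ from $V$ to $v$. The latency and Lemma~\ref{lem:info} give $s+y_2+\dots+y_R\ge L'$. Rounds $3,\dots,R$ are covered by $a$ pairs of consecutive rounds. So there is $j\ge3$ with
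\begin{align}\label{eq:window}
y_j+y_{j+1}\ge(L'-s-y_2)/a.
\end{align}
We build an execution in which only the sender is faulty.

{\bf Stage 1}: The sender draws an independent uniform input $X'$ and gives the nodes of $W$ their packets of Round $1$ for $X'$. It sends them nothing else. Call the packets that they send to $v$ in response \emph{decoys}. The packets of Round $2$ from one peer to another depend only on these two peers, the input, and $\omega$. Since the partition is uniform, the decoys have expected total length $\frac{|W|}{|V|}y_2=\rho'y_2$.

{\bf Stage 2}: Toward the nodes outside $W$, the sender runs the honest code on $X$. These nodes follow the reference execution until the packets of Round $j$ have been sent. Those addressed to $V\cup\{1\}$ arrive as before, so the nodes of $V$ send the same packets of Round $j+1$ as before. The packets of Rounds $j$ and $j+1$ from $T$ to $v$ are called \emph{frozen}. Their expected total length is $\rho'(y_j+y_{j+1})$.

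{\bf Stage 3}: Run $V\cup\{1\}$. These $n-t$ nodes have the same views as in an execution with an honest sender and the faulty set $W\cup\{v\}$. By validity, the nodes of $V$ deliver $X$, except with probability $\delta$.

{\bf Stage 4}: Let the decoys arrive in a fixed order, and run $[n]\setminus(T\cup\{1\})$. This set has $n-t$ nodes. It contains $v$ and the nonempty set $V\setminus T$. By totality and agreement, $v$ delivers $X$, except with overall probability $2\delta$. It has received no frozen packet. Afterwards, all remaining packets between honest nodes arrive.

Let $Y$ be the concatenation of the packets received by $v$ up to the end of the run in Stage 4, with the block of decoys replaced by a marker of $O(\log n)$ bits. The decoys are determined by $Z=(\omega,X',v,W)$, which is independent of $X$. So $E|Y|\ge L'$ by Lemma~\ref{lem:info}. The sender's packets in $Y$ all belong to the reference execution, and contribute at most $s$ in expectation.

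The other packets of $Y$, the decoys, and the frozen packets are disjoint, and all were sent to $v$ by honest nodes. By \eqref{eq:window}, their expected total length is at least
\[
L'-s-O(\log n)+\rho'y_2+\frac{\rho'}a(L'-s-y_2)\ \ge\ \Big(1+\frac{\rho'}a\Big)(L'-s)-O(\log n).
\]
\end{IEEEproof}

Additional rounds do not reduce the worst-case upload.

\begin{thm}\label{thm:up}
If an honest sender sends at most $B$ bits, then the upload of a reliable broadcast protocol is at least $\big((n-1)L'-B\big)/(n-t-1)$, whatever its latency.
\end{thm}

\begin{IEEEproof}
Let all nodes be honest and put $U=[n-t]$. Run $U$, and then run $U\cup\{v\}$ for each $v\notin U$ in turn. By validity, each peer delivers $X$ by the end of the first run in which it takes part, except with probability $\delta$. Until then it has received packets only from $U$. By Lemma~\ref{lem:info}, the nodes of $U$ send at least $(n-1)L'$ bits in expectation. The sender accounts for at most $B$ of them, and $n-t-1$ peers account for the rest.
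\end{IEEEproof}

Corollary~\ref{cor:sparse} and Theorems~\ref{thm:total}--\ref{thm:up} combine as follows.

\begin{cor}
Fix $R\ge3$ and put $a=\lfloor(R-1)/2\rfloor$. Let $n=3t+1\to\infty$, $L/(\kappa n^2\log n)\to\infty$, and $\delta\to0$. Given collision-resistant hashing, the infimum $c(R)$ of the overheads of protocols with latency $R$ satisfies
\begin{align}
1+\frac1{3R}\ \le\ c(R)\ \le\ 1+\frac1{2a}.
\end{align}
Among such protocols whose sender sends $o(nL)$ bits, the infimum of the download divided by $L$ is exactly $1+\frac1{2a}$, and that of the upload divided by $L$ is exactly $\frac32$. Construction~\ref{con:main} approaches all three upper bounds simultaneously.
\end{cor}

\section{Conclusion}\label{sec:conc}
Downloading a code in layers from a flexible number of nodes, under a quota checked one layer late, brings the overhead of Byzantine reliable broadcast from $3/2$ down to $1+O(1/R)$ in $R$ rounds. This order is optimal, and the load per node is optimal in its leading constant when the sender is lightly loaded. For the total cost, our bounds on $c(R)-1$ differ by a factor that tends to $3$. Finding $c(R)$ exactly remains open, as does reducing the dependence of the committee size on $\epsilon$.

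\end{document}
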